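# The Product-Space Conjecture for Mismatched Decoding Fails for Multiple-Access Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csiszár and Narayan conjectured that the random coding bound, applied to products of a discrete memoryless channel, converges to the mismatch capacity. They also asked whether the error probability can be made exponentially small at every rate below this capacity. We show that both statements are false once there are two senders. We construct a finite-alphabet memoryless multiple-access channel, an additive decoding metric, and an open set of rate pairs at which the smallest error probability lies between $n^{-2}$ and $n^{-1/100}$ for all large block lengths $n$. These rate pairs are interior points of the mismatch capacity region at which the reliability function is zero. They lie outside the closure of the union of all product-space extensions of Lapidoth's region. The metric is the log-likelihood of a second channel, which has some zero transition probabilities.

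## I. Introduction

A mismatched decoder ranks the codewords by a prescribed additive metric $q$, which need not be the log-likelihood of the channel $W$. Only the codebook can be optimized, and the largest reliable rate is the mismatch capacity $C_q(W)$. The basic lower bound is the random coding rate of Csiszár and Körner [1] and Hui [2].

Csiszár and Narayan [3] showed that this bound can improve when it is applied to $W^k$. They conjectured that the limit $C_q^{(\infty)}(W)$ equals $C_q(W)$ (their Open Problem 6). They also asked whether exponentially small error probability is possible at all rates below $C_q(W)$ (Open Problem 5), which would follow from the conjecture.

Somekh-Baruch [4] obtained an information-spectrum formula for the mismatch capacity. The first version of [4] also announced a proof of the conjecture for bounded metrics, but the later monograph [5, Open Problem 11] lists it as unresolved. The bound $C_q^{(\infty)}(W)$ is known to be tight for margin decoders [6], and its analogue is tight for stochastic decoders [7]. For rational metrics, [6] gives a "soft converse", which excludes rapidly vanishing error probability above $C_q^{(\infty)}(W)$. These results do not exclude codes whose error probability vanishes slowly.

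The same questions arise for the multiple-access channel (MAC). Lapidoth [8] found its random coding region and used it to improve the single-user bound. Scarlett, Martinez and Guillén i Fàbregas [9] proved that the error exponent is positive in the interior of this region. Under matched decoding, random coding gives the capacity region.

In this paper we show that, for the mismatched MAC, slowly vanishing error probability allows strictly larger rates. Thus the two-user versions of Open Problems 5 and 6 have negative answers. We know of no earlier finite-alphabet memoryless channel with an additive metric for which the product-space bound has been shown not to be tight.

The result does not settle the original single-user conjecture, because the last step of our converse uses the independence of the two encoders. Also, our metric takes the value $-\infty$. This corresponds to a zero of the non-negative multiplicative metrics of [5], [9], and it is outside the bounded class considered in [4].

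Sections II and III contain notation, definitions and cited facts. Section IV states the result, and Section V defines the channel and the metric. Section VI develops the combinatorial structure of good codes. The direct and converse parts are proved in Sections VII and VIII, and Section IX concludes. Four lemmas are proved in the Appendix.

## II. Notation

Logarithms are to base 2. We write $[n]=\{1,\dots,n\}$, $d(\cdot,\cdot)$ for Hamming distance, and $1\{\cdot\}$ for an indicator. For a single-letter function $f$, the sum of $f$ over the $n$ positions is denoted by $f^n$. Inner products are unnormalized.

The *density* of a subset of a product of $n$ finite alphabets is its probability under the uniform distribution. Along a sequence with $n\to\infty$, a set is *large* if its density is $2^{-o(n)}$.

For $p\ge 20$, let $\phi$ be the antisymmetric function on $\mathbb Z_p\times\mathbb Z_p$ defined by
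$$\phi(a,a+1)=2\ \ \text{for all } a,\qquad \phi(0,2)=1,$$
with all values not implied by antisymmetry equal to zero.

## III. Preliminaries

A discrete memoryless MAC is a channel $W(y|x)$ with input $x=(x_1,x_2)$ and finite alphabets. A metric is a function $q(x,y)\in\mathbb R\cup\{-\infty\}$.

In an $(n,R_1,R_2)$-code, user $i$ has at least $2^{nR_i}$ equiprobable messages, and the two messages are independent and are encoded separately. The decoder outputs the message pair whose codewords maximize $q^n$. A tie counts as an error.

**Definition 1.** $P_e^*(n,R_1,R_2)$ is the infimum of the average error probability over all $(n,R_1,R_2)$-codes. The *mismatch capacity region* $\mathcal C_q(W)$ is the closure of the set of rate pairs for which $P_e^*\to0$.

**Definition 2.** Let $\mathcal R(W,q)$ be the union, over product input distributions, of Lapidoth's regions [8], [9, Theorem 2]. The *product-space region* $\mathcal C_q^{(\infty)}(W)$ is the closure of $\bigcup_k \frac1k\mathcal R(W^k,q^k)$.

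We use four known facts.

**(F1)** [9, Theorem 2]. For fixed input distributions, Lapidoth's region is closed under lowering the rates. Each of its interior points is achievable with exponentially small error probability.

**(F2)** Blowing-up [10]. If $\Omega$ has density at least $2^{-\delta n}$ and $A$ is uniform on the product space, then $\mathbb E\,d(A,\Omega)\le\sqrt\delta\,n$.

**(F3)** [13, Lemma 5], extending [11], [12]. Let $p\ge20$ and $f:\mathbb Z_p^n\to\{0,1\}$. Suppose that the Fourier weight of $f$ at level 1 is at most $1/p$, and that its weight above level 1 is at most $\theta<10^{-8}/p$. Then $f$ is within mean squared distance $5\theta$ of a function of one coordinate.

**(F4)** [14], [15]. Let $r=2^{40}$. There is a group $\Gamma$, with identity $e$ and a symmetric generating set $S\not\ni e$, such that:

- The graph $L$ on $S$, in which $s\sim t$ iff $s^{-1}t\in S$, is the point–line incidence graph of the projective plane over $\mathbb F_r$.
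- $\mathrm{PGL}_3(\mathbb F_{r^j})$ is a quotient of $\Gamma$ for all large $j$.

Put $D=|S|$, $\Delta=r+1$ and $\lambda=2^{-20}$. The graph $L$ is $\Delta$-regular, connected and bipartite. Apart from $\pm\Delta$, its eigenvalues are $\pm\sqrt r$, so they have modulus at most $\lambda\Delta$.

## IV. The Main Result

**Theorem 1.** *There exist a discrete memoryless MAC $W$, a metric $q$ with values in $\mathbb Z\cup\{-\infty\}$, and constants $R_1^*,R_2^*>\delta>0$ with the following property. If*
$$R_i^*-\delta<R_i<R_i^*,\qquad i=1,2,\tag{1}$$
*then for all sufficiently large $n$,*
$$n^{-2}\le P_e^*(n,R_1,R_2)\le n^{-1/100}.\tag{2}$$

**Corollary 1.** *The open square (1) is contained in $\mathcal C_q(W)$ and is disjoint from $\mathcal C_q^{(\infty)}(W)$. In particular, $\mathcal C_q^{(\infty)}(W)\subsetneq\mathcal C_q(W)$.*

*Proof.* The inclusion follows from the upper bound in (2). If the square met $\mathcal C_q^{(\infty)}(W)$, it would contain a point of some $\frac1k\mathcal R(W^k,q^k)$. By (F1), a slightly smaller point of the square would be achievable with exponentially small error probability along multiples of $k$. This contradicts the lower bound in (2). ∎

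We make three remarks.

- The same argument excludes every inner bound whose rates come with a positive error exponent, whatever the coding scheme.
- The decoder is a mismatched maximum likelihood decoder. Take $V(y|x)=c\,2^{q(x,y)}$ with $c$ small, and give the remaining probability to an output letter that $W$ never produces.
- In the direct part, the transmitted pair has metric exactly $0$, and with high probability every other pair has negative metric. So the square (1) is also achievable with a constant threshold decoder.

The idea of the proof is as follows. The metric forces any code of nearly maximal rate to place copies of its symbols along the edges of a graph. A competing codeword can differ from the true one on most of a connected component of this graph while losing only one unit of metric. A cohomological obstruction prevents it from losing nothing, and this gives the direct part.

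On a component of size $N$, a noise event of probability at least a constant times $N^{-1/3}$ lets the competitor gain an amount proportional to $N$. The event becomes rare as $N$ grows, but the expected gain exceeds the unit loss at every scale. This gives the converse.

## V. The Channel and the Metric

### A. Constants and alphabets

Put $m=2^{31}$, $\eta=1/400$, $\varepsilon=\eta/8$ and $\gamma=\varepsilon/4000$. Let $c_0$ be the absolute constant of Lemma 4 below, and fix an integer $G>2/(c_0\varepsilon^2)$.

Let $T$ consist of $m$ new symbols and their $m$ formal inverses. The elements of $B=\{e\}\cup S\cup T$ are called *ports*, and $e$ is the *own port*. Number the other ports by $j(g)=1,\dots,|B|-1$. The *relations* are the following triples $(g_1,g_2,g_3)$, numbered by $\nu=1,2,\dots$:
$$(g,e,g),\ \ (g,g^{-1},e)\quad (g\in S\cup T),\qquad\qquad (s,s^{-1}t,t)\quad(s\sim t).$$

A *label* is a quadruple $(h,c,E,F)$ with $h\in\mathbb Z_4$, $c\in\{0,1\}$, $E\subseteq S$ and $F\subseteq T$. Let $\mathcal L$ be the set of labels, and fix an integer $Q$ with $Q^\gamma\ge16|\mathcal L|$. A *table* is a function $\tau:\mathbb Z_Q\to\mathcal L$.

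In one channel use, user 1 sends $(\alpha_g,\xi_g)\in\mathbb Z_Q^2$ at each port $g$, and user 2 sends a table $\tau_g$ at each port $g$. We write $\beta_g=(\xi_g,\tau_g)$ and identify its alphabet with $\mathbb Z_{Q'}$, where $Q'=Q|\mathcal L|^Q$, by any fixed bijection. Set
$$R_1^*=2\log Q,\qquad R_2^*=Q\log|\mathcal L|.$$

The channel output is $y=(x,z)$, where $x$ is the input pair and $z=(z(t))_{t\in T}$ is independent noise. The variables $z(t)$ are independent. Each equals any given element of $T\setminus\{t^{-1}\}$ with probability $1/(4m)$, and equals a symbol $\perp$ otherwise.

### B. The metric

Let $y=(x,z)$, and let $x'$ be the input being scored. Primes denote its entries. The metric is
$$q(x',y)=q_0(x,x',z)+\sum_{i=1}^6w^i\,q_i(x,x'),\tag{3}$$
where $w$ is a positive integer chosen in Section VIII. With $\chi_g=1\{\alpha_g\ne\alpha_g',\ \beta_g=\beta'_g\}$, define
$$
\begin{aligned}
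q_1&=\sum_{t\in T}|\chi_t-\chi_e|-4m\sum_{s\in S}|\chi_s-\chi_e|,\\
q_2&=\sum_\nu 2^\nu\Big[\phi(\alpha_{g_1},\alpha'_{g_1})1\{\beta_{g_3}\ne\beta'_{g_3}\}-\phi(\alpha_e,\alpha'_e)1\{\beta_{g_2}\ne\beta'_{g_2}\}\Big],\\
q_3&=\sum_{g\ne e}2^{j(g)}\big[1\{\beta_g\ne\beta_g'\}-1\{\beta_e\ne\beta_e'\}\big],\\
q_4&=\sum_{g\ne e}2^{j(g)}\big[\phi(\beta_g,\beta_g')-\phi(\beta_e,\beta_e')\big].
\end{aligned}
$$
Define $q_5,q_6$ as $q_3,q_4$, with $\alpha$ in place of $\beta$. The terms $q_1,q_3,q_5$ are symmetric in $(x,x')$, and $q_2,q_4,q_6$ are antisymmetric.

It remains to define $q_0$. A port $g$ is *labeled* if $\alpha_g\ne\alpha'_g$ and $\beta_g\ne\beta'_g$. Its label is then
$$(h_g,c_g,E_g,F_g)=\tau_g(\xi_g').$$
Thus the competitor points into the true table, as in the index gadget of [16].

If the own port is not labeled, let $q_0=0$ when $(\alpha_e,\beta_e)=(\alpha'_e,\beta'_e)$, and $q_0=-1$ otherwise.

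Suppose that the own port is labeled. Call the position a *root* if no $s\in E_e$ is a labeled port with $h_s=h_e-1$. Consider the following rules.

1. $E_e\neq\emptyset$. Every $s\in E_e$ is labeled, with $s^{-1}\in E_s$, $c_s=c_e$ and $h_s-h_e\in\{-1,0,1\}$.
2. For every $s\in E_e$, at least $0.9\Delta$ of the $t\sim s$ satisfy $t\in E_e$ and $s^{-1}t\in E_s$.
3. Every $t\in F_e$ is labeled, with $z(t)\in F_t$.
4. If the position is a root and $c_e=1$, then $F_e\ne\emptyset$.

If a rule fails, let $q_0=-\infty$. If all rules hold, let $q_0=G$ when $c_e=1$, and $q_0=-1\{\text{root}\}$ when $c_e=0$.

The true input always has metric $0$.

## VI. Wirings

**Definition 3.** A *wiring* on $[n]$ consists of permutations $v\mapsto vg$ for $g\in B$, with $ve=v$, and an exceptional set $J\subseteq[n]$. It is required that $(vg_1)g_2=vg_3$ for every relation and every $v\notin J$.

A *dart* is a pair $(v,g)$ with $g\ne e$ and $v,vg\notin J$. Its *reverse* is $(vg,g^{-1})$. We speak of $S$-darts and $T$-darts according to the type of $g$.

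Let $\mathcal E$ be a set of $S$-darts closed under reversal. A *corner* of $\mathcal E$ is a triple $(v,s,t)$ with $s\sim t$ such that $(v,s)$, $(v,t)$ and $(vs,s^{-1}t)$ belong to $\mathcal E$. By the relations, the maps
$$(v,s,t)\mapsto(v,t,s),\qquad (v,s,t)\mapsto(vs,s^{-1},s^{-1}t)\tag{4}$$
are involutions on the set of corners. Let $\kappa(v,s)$ be the number of corners $(v,s,\cdot)$. By (4), $\kappa$ is invariant under reversal.

The set $\mathcal E$ is *thick* if $\kappa\ge0.9\Delta$ on $\mathcal E$. Unions and connected components of thick sets are thick.

A real function $f$ on $\mathcal E$ is a *cocycle* if it changes sign under reversal and $f(v,t)-f(v,s)=f(vs,s^{-1}t)$ at every corner. It is a *gradient* if $f(v,s)=u(vs)-u(v)$ for some function $u$.

Let $P$ be the symmetric stochastic matrix obtained by averaging the permutations $v\mapsto vs$, $s\in S$, and their inverses. Distances between positions refer to the graph of $P$.

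The first lemma is the Garland–Żuk argument [17], [18], adapted to wirings.

**Lemma 1.** *(a) Every vertex of a thick set has at least $D/2$ darts in it. Every cocycle on a thick set is a gradient.*

*(b) If $u$ vanishes within distance 3 of $J$, then $\langle u,(I-P)(2\lambda I-P)u\rangle\ge0$.*

*Proof.* The *link* of $v$ is the subgraph of $L$ whose edges are the corners at $v$. Put $\kappa(v)=\sum_s\kappa(v,s)$. For a cocycle $f$, let $\|f\|_\kappa^2=\sum\kappa f^2$, and let $\bar f(v)$ be the $\kappa$-weighted mean of $f(v,\cdot)$.

Suppose that the random walk on the link has second eigenvalue at most $\mu$ at every $v$ where $f(v,\cdot)\not\equiv0$. By (4) and the cocycle identity,
$$\|f\|_\kappa^2=\sum_{\text{corners}}\big(f(v,t)-f(v,s)\big)^2\ge2(1-\mu)\Big(\|f\|_\kappa^2-\sum_v\kappa(v)\bar f(v)^2\Big).$$
Hence
$$\sum_v\kappa(v)\bar f(v)^2\ge\frac{1-2\mu}{2(1-\mu)}\|f\|_\kappa^2.\tag{5}$$

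(a) A link in a thick set has minimum degree at least $0.9\Delta$. If it has $k$ vertices, the eigenvalue bound for $L$ gives $0.9\le k/D+\lambda$. So $k\ge D/2$.

The link is obtained from an induced subgraph of $L$ by deleting a graph of maximum degree at most $0.1\Delta$. Its adjacency form is therefore at most $(\lambda+0.1)\Delta$ on unit vectors orthogonal to the constants. Thus we may take $\mu=(\lambda+0.1)/0.9<1/2$.

Subtract from $f$ its $\kappa$-orthogonal projection onto the gradients. The remainder is a cocycle with $\bar f\equiv0$, so it vanishes by (5).

(b) Apply (5) to the gradient of $u$ on the set of all $S$-darts. Every relevant link equals $L$, so we may take $\mu=\lambda$. Here $\bar f=(P-I)u$ and $\|f\|_\kappa^2=2D\Delta\langle u,(I-P)u\rangle$. We obtain $\|(I-P)u\|^2\ge(1-2\lambda)\langle u,(I-P)u\rangle$, which is the claim. ∎

Call a nonempty set $X\subseteq[n]$ *cohesive* if $\langle1_X,P1_X\rangle\ge\eta|X|$. The next lemma is a variant of Kun's decomposition [19].

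**Lemma 2.** *Consider a sequence of wirings with $|J|=o(n)$. After enlarging $J$ by $o(n)$ points, one can partition $[n]$ so that only $o(n)$ pairs $(v,s)$, $s\in S$, have $v$ and $vs$ in different parts, and*

> **(P1)** *for every part $K$, each cohesive subset of $K\setminus J$ has at least $\varepsilon|K|$ elements.*

We will also arrange the following property.

> **(P2)** If $v\notin J$, then $v$ and $vg$ lie in the same part for all $g\in B$.

**Definition 4.** Given such a partition, a nonempty set $U$ is *admissible* if it is the vertex set of a thick set and $|U\cap K|\ge\frac78|K|$ for every part $K$ that it meets.

A union of admissible sets is admissible.

**Lemma 3.** *Assume (P1), (P2) and $|J|=o(n)$. For large $n$, every set of at most $\gamma n$ positions is disjoint from some admissible set.*

Given the noise sequence $(z_v)_{v\in[n]}$, the *successor* of a $T$-dart $(v,t)$ is $(vt,z_v(t))$, provided that $z_v(t)\ne\perp$. A *noise cycle* is a cycle of $T$-darts under the successor map.

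**Lemma 4.** *There is an absolute constant $c_0>0$ with the following property. Assume (P2), and let $U$ be an admissible set that meets the part $K$. Then $U\cap K$ contains a noise cycle with probability at least $c_0|K|^{-1/3}$.*

Lemmas 2–4 are proved in the Appendix.

## VII. Proof of the Direct Part

This part holds for every $w\ge1$.

**The code.** First let the block length be $N=|\mathrm{PGL}_3(\mathbb F_{r^j})|$, and index the positions by this group. For $s\in S$, let $vs$ be the product of $v$ with the image of $s$. For each pair $\{t,t^{-1}\}\subseteq T$, take a permutation and its inverse, to be chosen below. This is a wiring with $J=\emptyset$.

Let $J_0$ be a set of positions, also chosen below. The message of user 1 is an arbitrary assignment of pairs $(a_v,\xi_v)$ to the positions outside $J_0$. The message of user 2 is an arbitrary assignment of tables to those positions. On $J_0$ all values are fixed. At position $v$ and port $g$, each user sends the value it has assigned to $vg$. The rates are $(1-|J_0|/N)R_i^*$.

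**Claim.** *If no noise cycle avoids $J_0$, then every incorrect pair $x'$ has negative metric.*

Since the maps $v\mapsto vg$ are permutations satisfying the relations, we have $q_i^N=0$ for $2\le i\le6$.

Next, let $X$ be the set of positions with $\chi_e=1$, and put $k=\min(|X|,N-|X|)$. The first sum in $q_1^N$ is at most $4mk$. The graph of $P$ is connected, so Lemma 1(b) shows that its second eigenvalue is at most $2\lambda$. Therefore
$$\sum_{v,s}|1_X(vs)-1_X(v)|=2D\langle1_X,(I-P)1_X\rangle\ge D(1-2\lambda)k\ge k,$$
and $q_1^N\le0$.

It remains to show that $q_0^N<0$. This is immediate if no own port is labeled, or if a rule fails somewhere. Otherwise, let $U\ne\emptyset$ be the set of positions with labeled own port. It avoids $J_0$. Write $(h_v,c_v,E_v,F_v)$ for the label at $v\in U$.

By Rule 3, the set of darts $\{(v,t):t\in F_v\}$ is mapped into itself by the successor map. If it were nonempty, it would contain a noise cycle. So every $F_v$ is empty.

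By Rules 1 and 2, $\{(v,s):s\in E_v\}$ is a thick set with vertex set $U$. Let $f(v,s)\in\{-1,0,1\}$ represent $h_{vs}-h_v$. At a corner, $f(v,s)+f(vs,s^{-1}t)-f(v,t)$ is divisible by 4 and has modulus at most 3, so it is zero. Thus $f$ is a cocycle, and by Lemma 1(a) it is the gradient of some $u$.

In each connected component, a minimizer of $u$ is a root. By Rule 4 it has $c=0$, and by Rule 1 so does its whole component. Hence no position contributes a positive amount, and at least one contributes $-1$. This proves the claim.

**Choice of the permutations.** Choose the $m$ permutations independently and uniformly. A *$k$-loop* is a closed walk of $k$ $T$-darts, with a specified start and $k$ distinct vertices, in which no dart is immediately followed by its reverse.

Write $(N)_k=N(N-1)\cdots(N-k+1)$. There are at most $(2m)^k(N)_k$ candidate $k$-loops. Each prescribes $k$ values of the permutations, so it occurs with probability at most $1/(N)_k$. The expected number of $k$-loops is therefore at most $(2m)^k$.

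Let $k_0=\lfloor\frac1{64}\log N\rfloor$, and let $J_0$ be the set of starting points of $k$-loops with $k\le k_0$. Then $\mathbb E|J_0|\le2\sqrt N$.

Follow a noise cycle that avoids $J_0$ until a vertex first repeats. This yields a $k$-loop with $k>k_0$ in which $k-1$ successors are prescribed. Averaged over the permutations, the probability of such a cycle is at most
$$\sum_{k>k_0}(2m)^k(4m)^{-(k-1)}\le8mN^{-1/64}.$$
By Markov's inequality, some choice of permutations has $|J_0|\le6\sqrt N$ and error probability at most $24mN^{-1/64}$.

**All block lengths.** Consecutive available values of $N$ have bounded ratio. Given $n$, choose $N=\Theta(n/\log n)$. Concatenate $\lfloor n/N\rfloor$ independent copies of the code, and fix the inputs at the remaining positions.

The rates tend to $(R_1^*,R_2^*)$. By the claim and the union bound, the error probability is $O(N^{-1/64}\log n)$, which is at most $n^{-1/100}$ for large $n$. This proves the upper bound in (2). ∎

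## VIII. Proof of the Converse Part

We need three more lemmas. The first explains the terms $q_3,\dots,q_6$, and is proved in the Appendix.

**Lemma 5.** *Fix $p\ge20$ and $k\geq 1$. Let $\Omega\subseteq\mathbb Z_p^n$ be large. Suppose that $f_1,\dots,f_k:\Omega\to\mathbb Z_p^n$ satisfy, uniformly in $a,a'\in\Omega$,*
$$\sum_j2^j\big[d(f_j(a),f_j(a'))-d(a,a')\big]\le o(n),\tag{6}$$
$$\sum_j2^j\big[\phi^n(f_j(a),f_j(a'))-\phi^n(a,a')\big]=o(n).\tag{7}$$
*Then there are permutations $\pi_j$ of $[n]$ and a large subset of $\Omega$ on which $d(f_j(a),a\circ\pi_j)=o(n)$ for all $j$.*

The second is a rank argument in the tradition of [20]. Let $\mathcal U$ be a family of nonempty subsets of $[n]$. Two words of $(\mathbb Z_Q^2)^n$ are *partners along* $U\in\mathcal U$ if they agree outside $U$ and differ in both entries at every position of $U$.

**Lemma 6.** *Suppose that $\mathcal U$ is closed under unions, and that every set of at most $k$ positions is disjoint from a member of $\mathcal U$. Then a set $\mathcal D\subseteq(\mathbb Z_Q^2)^n$ containing no two partners has $|\mathcal D|\le4^nQ^{2n-k}$.*

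*Proof.* Regard the words as having $2n$ coordinates, and identify $U$ with $U\times\{1,2\}$. Define real numbers $\omega(U)$, $U\in\mathcal U$, recursively by
$$\sum_{U'\in\mathcal U,\ U'\subseteq U}\omega(U')=-1.$$
Put $\omega(\emptyset)=1$, and let $\omega=0$ on all other sets of coordinates.

Let $A$ be a set of at most $k$ coordinates. The members of $\mathcal U$ that avoid $A$ are exactly those contained in the largest such member. Hence $\sum_{N\cap A=\emptyset}\omega(N)=0$. By inclusion–exclusion,
$$\sum_{N\supseteq A}\omega(N)=0\qquad(|A|\le k).\tag{8}$$

Consider the matrix whose entry at two words is $(-1)^{|N|}\omega(N)$, where $N$ is the set of coordinates at which they differ. Expand this entry as a multilinear polynomial in the $2n$ agreement indicators. By Möbius inversion, the coefficient of the monomial indexed by $I$ is $\pm\sum_{N\supseteq I^c}\omega(N)$. By (8), it vanishes unless $|I|<2n-k$.

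Each remaining monomial is a matrix of rank at most $Q^{2n-k}$, and there are at most $4^n$ of them. On $\mathcal D\times\mathcal D$ the matrix is the identity. ∎

The third is McDiarmid's comparison argument [21].

**Lemma 7.** *Consider finitely many independent variables, uniform on $\mathcal L$, and finitely many conditions, each of which prescribes the values of some of the variables. Replace, in every condition, the value prescribed for a variable by a value that depends only on that variable. Then the probability that at least one condition holds does not increase.*

*Proof.* Make the replacement for one variable at a time, conditioning on all the others. If a condition not involving this variable holds, nothing changes. The same is true if every condition already fails. In the remaining case, the conditional probability is at least $1/|\mathcal L|$ before the replacement and exactly $1/|\mathcal L|$ after it. ∎

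We now show that, for some $w$ and $\delta>0$, every sufficiently long code with $R_i\ge R_i^*-\delta$ has error probability at least $n^{-2}$.

Suppose not. Then for every $w$ there is a code of length $n\ge w$, with rates at least $R_i^*-1/w$, whose error probability under (3) is less than $n^{-2}$. All asymptotic notation below refers to this sequence, as $w\to\infty$. The channel and the functions $q_0,\dots,q_6$ do not depend on $w$. We derive a contradiction in six steps.

**Step 1: A large set of good codewords.** At least half of the message pairs have conditional error probability at most $2n^{-2}$. Call their codeword pairs *good*. These codeword pairs are distinct, since ties are errors.

For a codeword pair $x$, let $a\in\mathbb Z_Q^n$ and $b\in\mathbb Z_{Q'}^n$ be the sequences of $\alpha$- and $\beta$-values at its own ports. Call $x,x'$ *comparable* if $a_v=a'_v$ or $b_v=b'_v$ at every $v$. In that case no own port is labeled, so $q_0^n\ge-n$ for all noise sequences. A good pair is decoded correctly for some noise sequence. Therefore
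$$\sum_{i=1}^6w^iq_i^n(x,x')\le n\qquad\text{for comparable good }x,x'.\tag{9}$$
This holds in both orders, and every $q_i^n$ in it is $O(n)$.

Suppose that $(a,b)=(a',b')$. Then $q_3^n$ and $q_5^n$ are weighted Hamming distances. Adding the two orders in (9) shows that both are $o(n)$. So each $(a,b)$ belongs to only $2^{o(n)}$ good pairs.

Keep one good pair for each $(a,b)$ that occurs. Since $QQ'=2^{R_1^*+R_2^*}$, we obtain a large set $\Omega\subseteq\mathbb Z_Q^n\times\mathbb Z_{Q'}^n$, whose elements we identify with good pairs. We will repeatedly replace $\Omega$ by a large subset.

**Step 2: The ports carry copies.** By (9), comparable elements of $\Omega$ satisfy $|q_6^n|=o(n)$. Adding the two orders gives $q_5^n\le o(n)$.

Discard every $a$ whose fiber $\{b:(a,b)\in\Omega\}$ has less than half the density of $\Omega$. Then choose $b_0$ such that $\{a:(a,b_0)\in\Omega\}$ is large. Apply Lemma 5 to the $\alpha$-ports on this set. We obtain permutations $\pi_g$ and a large set of words $a$ such that, at $(a,b_0)$,
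$$\alpha_{v,g}=a_{\pi_g(v)}\quad\text{for all but }o(n)\text{ pairs }(v,g).\tag{10}$$
For fixed $a$, the bound $q_5^n\le o(n)$ says that the $\alpha$-ports vary with $b$ in only $o(n)$ places. So (10) holds on a large subset of $\Omega$.

There are $2^{o(n)}$ possible sets of exceptions in (10). Pass to a large subset on which this set is fixed, and let $J$ consist of the points $\pi_g(v)$ for exceptional $(v,g)$. Put $\pi_e=\mathrm{id}$. Pass to a further large subset on which all $\alpha_{v,g}$ with $\pi_g(v)\in J$ are constant. Now
$$\alpha_{v,g}=a_{\pi_g(v)}\ \text{ if }\pi_g(v)\notin J,\qquad \alpha_{v,g}\text{ is constant if }\pi_g(v)\in J.\tag{11}$$
Any two words satisfying (11) have $q_5^n=q_6^n=0$ exactly.

The leading terms in (9) are now $q_3$ and $q_4$. Repeat the argument with the roles of $\alpha$ and $\beta$ exchanged. We obtain (11) for the $\beta$-ports too, with permutations $\sigma_g$ and $\sigma_e=\mathrm{id}$.

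We may always enlarge $J$ by $o(n)$ points and restore (11) on a large subset. In particular, we use the same $J$ for $\alpha$ and $\beta$.

**Step 3: The permutations form a wiring.** By (11),
$$q_2^n=\sum_{i,j}\Theta_{ij}\,\phi(a_i,a'_i)\,1\{b_j\ne b'_j\},$$
where
$$\Theta_{ij}=\sum_\nu2^\nu\Big(1\{j=\sigma_{g_3}\pi_{g_1}^{-1}(i)\}-1\{j=\sigma_{g_2}(i)\}\Big).$$
The entries of $\Theta$ are bounded integers, and each row and column has $O(1)$ nonzero entries.

Call $i$ *defective* if $\sigma_{g_3}\pi_{g_1}^{-1}(i)\ne\sigma_{g_2}(i)$ for some relation. One of these two indices differs from $i$, and a nonempty signed sum of distinct powers of 2 is nonzero. So a defective row has a nonzero off-diagonal entry. All other rows vanish.

Let $I\subseteq[n]$ be uniformly random, and put $\theta_i=\sum_{j\notin I}\Theta_{ij}$. For defective $i$, the event $\{i\in I,\ \theta_i\ne0\}$ has probability at least $1/4$. Fix $I$ for which it holds for at least a quarter of the defective indices.

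Fix the values of $b$ on $I$ and of $a$ off $I$ so that the resulting fiber of $\Omega$ is large. Its elements are pairwise comparable, so (9) gives $q_2^n\le o(n)$ on it.

Take a uniform point of the product space containing this fiber. Form a second uniform point by adding $\operatorname{sign}\theta_i$ to $a_i$ for $i\in I$, and adding $1$ to $b_j$ for $j\notin I$. On this pair the formula for $q_2^n$ gives $2\sum_{i\in I}|\theta_i|$. By (F2), moving both points into the fiber changes the value by $o(n)$ in expectation. Hence only $o(n)$ indices are defective. Add them to $J$. Then $q_2^n=0$ exactly.

The relations $(g,e,g)$ show that $\sigma_g=\pi_g$ outside $o(n)$ points. Whenever $\sigma_g(v)\ne\pi_g(v)$, add both points to $J$. Then (11) holds for both $\alpha$ and $\beta$ with the permutations $vg:=\pi_g(v)$.

Moreover, $(vg_1)g_2=vg_3$ holds for every relation and all but $o(n)$ positions $v$. Adding those positions to $J$ gives a wiring with $|J|=o(n)$.

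**Step 4: The partition.** Take the partition of Lemma 2. Fix $b$ so that its fiber in $\Omega$ is large. On this fiber, (9) gives $q_1^n\le n/w$.

Let $X$ be a union of parts. Apply (F2) to the pair $a$, $a+1_X$, with $a$ uniform. This gives
$$\sum_{v,\,t\in T}|1_X(vt)-1_X(v)|\le4m\sum_{v,\,s\in S}|1_X(vs)-1_X(v)|+o(n)=o(n),$$
uniformly in $X$. A uniformly random union of parts separates any two given parts with probability $1/2$. So only $o(n)$ pairs $(v,t)$ join different parts.

Add to $J$ both ends of every pair $v,vg$ that joins different parts. Now (P1) and (P2) hold, $|J|=o(n)$, and $\Omega$ is still large.

**Step 5: Profitable labelings.** Let $U$ be admissible. For a labeling $\ell:U\to\mathcal L$, evaluate $q_0$ at each $v\in U$ as if port $g$ were labeled exactly when $vg\in U$, with label $\ell(vg)$. Call $U$ *profitable* for a noise sequence $z$ if some labeling has a positive total. In that case fix such a labeling $\ell^{U,z}$. We claim that, for large $n$,
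$$\Pr\{U\text{ is profitable}\}\ge n^{-1/2}.\tag{12}$$

Take a thick set with vertex set $U$. By Lemma 1(a), its components are cohesive. By (P1) and (P2), each lies in one part $K$ and has at least $\varepsilon|K|$ vertices. So each part contains at most $1/\varepsilon$ components.

Call a part *lucky* if $U\cap K$ contains a noise cycle. In each lucky part, select one such cycle and one of its vertices. Define a labeling as follows.

- $E_v$ lists the darts of the thick set at $v$, and $F_v$ lists the darts of the selected cycles at $v$.
- Each component has one base vertex, which is the selected vertex if the component contains one.
- $h_v$ is the distance from $v$ to the base vertex within the thick set, modulo 4.
- $c_v=1$ exactly on the components that contain a selected vertex.

The roots are exactly the base vertices, and Rules 1–4 hold.

Suppose that $U$ meets $k$ parts, of total size $n_U$. Let $\Sigma$ be the total size of the lucky parts. The total score is at least $G\varepsilon\Sigma-k/\varepsilon$. By Lemma 4,
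$$\mathbb E\Sigma\ge c_0\sum_{K\cap U\neq\emptyset}|K|^{2/3}\ge c_0\max\big(k,\ n^{-1/3}n_U\big).$$
Since $\Sigma\le n_U$, the event $\Sigma\ge\mathbb E\Sigma/2$ has probability at least $\mathbb E\Sigma/(2n_U)\ge c_0n^{-1/3}/2$. On this event the score is positive, by the choice of $G$. This proves (12).

**Step 6: A competing codeword.** Write the elements of $\Omega$ as $(\zeta,\tau)$. Here $\zeta=(a_v,\xi_v)_v$ is the own word of user 1, and $\tau=(\tau_v)_v$ is that of user 2. By (11), these determine the respective codewords. Let $\mathcal A$ be the set of words $\zeta$ that occur. Partners are defined with respect to the family of admissible sets.

Let $x=(\zeta,\tau)\in\Omega$, and let $\zeta'\in\mathcal A$ be a partner of $\zeta$ along $U$. Since the encoders are separate, $x'=(\zeta',\tau)$ is a codeword pair, even if it is not in $\Omega$.

All the conditions (11) act separately on the entries of the two users, so $x'$ satisfies them. Hence $q_2^n=\dots=q_6^n=0$. Also $\chi_g=0$ everywhere, so $q_1^n=0$. Port $g$ at position $v$ is labeled exactly when $vg\in U$, and its label is $\tau_{vg}(\xi'_{vg})$. Consequently, a decoding error occurs under the noise $z$ if
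$$U\text{ is profitable for }z\quad\text{and}\quad\tau_v(\xi'_v)=\ell^{U,z}(v)\ \text{ for all }v\in U.\tag{13}$$

Now draw $\tau$ uniformly from *all* sequences of tables. Independently, draw $\lceil n^{3/2}\rceil$ independent noise sequences. For $\zeta\in\mathcal A$, let $p(\zeta)$ be the probability that (13) fails for every partner $\zeta'\in\mathcal A$ and every sampled noise sequence. We bound $\sum_\zeta p(\zeta)$ in two ways.

If $(\zeta,\tau)\in\Omega$, each sample causes an error with probability at most $2n^{-2}$. So with probability at least $1/2$ none does. Since $\Omega$ is large,
$$\sum_{\zeta\in\mathcal A}p(\zeta)\ge\frac{|\Omega|}{2|\mathcal L|^{Qn}}=2^{-o(n)}Q^{2n}.\tag{14}$$

For the upper bound, fix $\zeta$. Condition on the noise samples and on the entries $\tau_v(\xi_v)$. The conditions (13) involve only the other entries, because $\xi'_v\ne\xi_v$ on $U$. By Lemma 7, $p(\zeta)$ is at most the failure probability obtained when (13) is replaced by
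$$U\text{ is profitable for }z\quad\text{and}\quad\tau_v(\xi'_v)=\tau_v(\xi_v)\ \text{ for all }v\in U.\tag{15}$$

Now fix $\tau$, and split $\mathcal A$ into at most $|\mathcal L|^n$ classes according to $(\tau_v(\xi_v))_v$. By Lemmas 3 and 6, each class contains at most $4^nQ^{2n-\lfloor\gamma n\rfloor}$ words that have no partner in their class.

Every other word has a partner that satisfies the second condition in (15). By (12), the corresponding $U$ is unprofitable for all the samples with probability at most $e^{-n}$. Using $Q^\gamma\ge16|\mathcal L|$, we obtain
$$\sum_{\zeta\in\mathcal A}p(\zeta)\le\big(Q\,4^{-n}+e^{-n}\big)Q^{2n}.$$
This contradicts (14).

Hence suitable $w$ and $\delta$ exist, and we may decrease $\delta$ below $\min(R_1^*,R_2^*)$. Together with Section VII, this proves Theorem 1. ∎

## IX. Conclusion

For a discrete memoryless MAC with an additive metric, vanishing error probability and exponentially small error probability can define different capacity regions. Thus the product-space extension of random coding does not characterize the mismatch capacity region, and a soft converse need not imply a converse.

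The construction uses very large alphabets, and the proof gives no numerical value for $\delta$. We do not know whether a finite-valued metric can show the same behavior.

The direct part and Steps 1–5 of the converse also apply when the two inputs are controlled by a single encoder. Only Step 6 uses the product structure of the codebook. An extension of that step to arbitrary large sets $\Omega$ would disprove the single-user conjecture for metrics that may take the value $-\infty$.

## Appendix

### A. Proof of Lemma 2

Let $k\to\infty$ so slowly that the $(k+3)$-neighborhood $J'$ of $J$ has size $o(n)$. We first show that every cohesive set $X$ disjoint from $J'$ has a companion $Y$ with
$$|Y|\le|X|/\varepsilon,\qquad|X\cap Y|\ge\eta|X|/4,\qquad|\partial Y|=o(|X|).\tag{16}$$
Here $\partial Y$ is the set of pairs $(v,s)$ with exactly one of $v,vs$ in $Y$, and the last bound is uniform in $X$.

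Let $\mu$ be the spectral measure of $1_X$ with respect to $P$. Its total mass is $|X|$. Apply Lemma 1(b) to $u=\big(\frac{I+P}2\big)^k1_X$ to get
$$\int(1-x)(2\lambda-x)\Big(\frac{1+x}2\Big)^{2k}d\mu(x)\ge0.$$
The integrand is at most $3\big(\frac{1+2\lambda}2\big)^{2k}$ everywhere. For $x\ge3\lambda$ it is at most $-\lambda(1-x)\big(\frac{1+3\lambda}2\big)^{2k}$. Hence
$$\int_{x\ge3\lambda}(1-x)\,d\mu\le\frac3\lambda\Big(\frac{1+2\lambda}{1+3\lambda}\Big)^{2k}|X|.$$
It follows that $\langle u,(I-P)u\rangle=o(|X|)$.

Cohesiveness gives $\mu([3\lambda,1])\ge(\eta-3\lambda)|X|$. So for large $k$,
$$\langle1_X,u\rangle\ge\int_{x\ge3\lambda}\big(1-k(1-x)\big)d\mu\ge\eta|X|/2.$$
Also $0\le u\le1$ and $\sum_vu(v)=|X|$. Thus $Y=\{u>\theta\}$ satisfies the first two bounds in (16) for every $\theta\in[\eta/8,\eta/4]$.

Only $O(|X|)$ pairs $(v,s)$ have an end in $\{u>\eta/8\}$. By Cauchy–Schwarz, the average of $|\partial Y|$ over $\theta$ is $O\big(\sqrt{|X|\langle u,(I-P)u\rangle}\big)=o(|X|)$. This proves (16).

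We construct the parts greedily. Let $X_i$ be a *smallest* cohesive set disjoint from $J'\cup K_1\cup\dots\cup K_{i-1}$. Let $Y_i$ be its companion, and put $K_i=Y_i\setminus(K_1\cup\dots\cup K_{i-1})$. When no such cohesive set remains, the remaining positions form the last part.

A cohesive subset of $K_i\setminus J'$ has size at least $|X_i|\ge\varepsilon|K_i|$, and the last part has no cohesive subset outside $J'$. So (P1) holds with $J'$ in place of $J$.

Finally, $X_i\cap Y_i\subseteq K_i$ gives $\sum_i|X_i|\le4n/\eta$. The number of pairs joining different parts is at most $\sum_i|\partial Y_i|=o(n)$. ∎

### B. Proof of Lemma 3

Let $|A|\le\gamma n$, and put $A_K=(A\cup J)\cap K$. Discard the parts with $|A_K|>\varepsilon|K|/1000$. Their total size is at most $n/4+o(n)$, so some part $K$ remains. It suffices to find a thick set in $K\setminus A_K$ with at least $\frac78|K|$ vertices.

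If $A_K=\emptyset$, take all $S$-darts in $K$. Otherwise, start with the vertices of $K\setminus A_K$ and all $S$-darts between them. For a surviving vertex $v$, let $N_v$ be the set of $s\in S$ for which $(v,s)$ is currently absent. Apply the following operations as long as possible, giving priority to the first.

1. Delete a vertex with $|N_v|>D/100$, together with its darts and their reverses.
2. Delete a dart with fewer than $0.9\Delta$ corners, together with its reverse.

At any time, let $X$ be the set of deleted vertices, and let $\rho$ be the number of darts deleted by the second operation. We bound both by a two-level count of the kind used in [22].

When the second operation deletes $(v,s)$, either $s$ has more than $\Delta/20$ neighbors in $N_v$, or $s^{-1}$ has more than $\Delta/20$ neighbors in $N_{vs}$. Neighbors are taken in $L$. Charge the deletion to the corresponding end.

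Let $N_v^*$ be the value of $N_v$ at the last charge to $v$ so far, or $\emptyset$ if there was none. Then $|N_v^*|\le D/100$. The adjacency matrix of $L$ maps $1_{N_v^*}$ to the sum of two vectors. The first, from the eigenvalues $\pm\Delta$, has entries at most $\Delta/50$. The second has norm at most $\lambda\Delta|N_v^*|^{1/2}$. So $v$ receives at most $(\lambda/0.03)^2|N_v^*|\le10^{-6}|N_v^*|$ charges.

Since $\sum_v|N_v^*|\le D|A_K|+D|X|+\rho$, we obtain
$$\rho\le10^{-5}D(|A_K|+|X|).$$
Counting the absent darts at each vertex of $X$ at the time of its deletion gives
$$\frac{D|X|}{100}\le D|A_K|+D\langle1_X,P1_X\rangle+\rho.$$
If $X$ is not cohesive, these two inequalities imply $|X|\le200|A_K|$.

A subset of $K\setminus J$ of size $200|A_K|+1<\varepsilon|K|$ is not cohesive, by (P1). So $|X|$ never reaches this size. The process ends with a thick set on at least $|K|-201|A_K|\ge\frac78|K|$ vertices. ∎

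### C. Proof of Lemma 4

Put $N=|K|$. By (P2), each $t\in T$ maps $U\cap K$ injectively into $K$. So at least $2m\cdot\frac34N$ $T$-darts have both ends in $U\cap K$.

Repeatedly delete vertices with fewer than $m/2$ darts. Each deletion removes fewer than $m$ darts, counting reverses. We are left with a nonempty set of at most $2mN$ darts, closed under reversal, in which every vertex has between $m/2$ and $2m$ darts.

On this set, let $\mathsf R$ be the reversal matrix. Let $\mathsf J$ be the 0–1 matrix indicating that two darts start at the same vertex. The non-backtracking matrix is $\mathsf B=\mathsf R(\mathsf J-I)$. Its row sums are at least $m/4$, so it has a real eigenvalue of at least $m/4$.

Its non-real eigenvalues have modulus at most $\sqrt{2m}$, as in [23]. Indeed, let $\mathsf Bf=\theta f$ with $\theta\notin\mathbb R$ and $\|f\|=1$. Then $f^*(\mathsf J-I)f=\theta f^*\mathsf Rf$. Both forms are real, so both vanish, and $f^*\mathsf Jf=1$. Since $\mathsf J^2\preceq2m\mathsf J$, we get $|\theta|^2=\|(\mathsf J-I)f\|^2\le2m$.

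Hence for even $k$,
$$\operatorname{tr}\mathsf B^k\ge(m/4)^k-2mN(2m)^{k/2}.$$
Note that $(m/4)/\sqrt{2m}=2^{13}$. Let $k$ be the least even integer with $2^{13k}\ge4mN$. Then $k\le\frac1{13}\log N+5$, and the substochastic matrix $\mathsf B/(4m)$ satisfies $\operatorname{tr}(\mathsf B/4m)^k\ge\frac1216^{-k}$.

Let $Z$ be the number of noise cycles of length at most $k$ within our set of darts. Every closed walk of length $k$ has a cyclic shift that begins by traversing a cycle of distinct darts. The weight of that cycle in $\mathsf B/(4m)$ is the probability that it is a noise cycle, and its continuations have total weight at most 1. There are at most $k$ shifts, and at most $k$ starting darts on the cycle. Therefore $\operatorname{tr}(\mathsf B/4m)^k\le k^2\,\mathbb EZ$. Since $4/13<1/3$, we get $\mathbb EZ\ge cN^{-1/3}$ for an absolute constant $c>0$.

Two distinct cycles that share a dart cannot both be noise cycles, and disjoint cycles occur independently. So $\mathbb EZ^2\le\mathbb EZ+(\mathbb EZ)^2$. The second moment inequality gives
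$$\Pr\{Z>0\}\ge\frac{\mathbb EZ}{1+\mathbb EZ}\ge c_0N^{-1/3}.\qquad∎$$

### D. Proof of Lemma 5

Let $\bar a$ be a nearest point of $\Omega$ to $a$, and extend the maps by $f_j(a)=f_j(\bar a)$. By (F2), both (6) and (7) hold in expectation for every pair $(A,A')$ with uniform marginals, uniformly over such pairs. We use four couplings. Write $f_{v,j}$ for coordinate $v$ of $f_j$.

*First coupling.* Let $A'=A+(1,\dots,1)$. Then $\phi^n(A,A')=2n$, which is the largest possible value. By (7), all but $o(n)$ of the functions $f=f_{v,j}$ satisfy $f(A')=f(A)+1$ with probability $1-o(1)$. For these functions, $f(A)$ is uniform up to $o(1)$.

*Second coupling.* Obtain $A'$ by resampling each coordinate of $A$ independently with probability $1/2$. For $f=f_{v,j}$, let $W_l$ be the total level-$l$ Fourier weight of the $p$ indicators $1\{f=u\}$. Then $\sum_lW_l=1$, and
$$\Pr\{f(A)\ne f(A')\}=\sum_l(1-2^{-l})W_l\ge\tfrac12(1-W_0)+\tfrac14\sum_{l\ge2}W_l.$$
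For all but $o(n)$ functions we have $W_0=1/p+o(1)$. Also $\mathbb E\,d(A,A')=\frac n2(1-1/p)$. So (6) gives $\sum_{l\ge2}W_l=o(1)$ for all but $o(n)$ functions.

For such a function, each indicator $1\{f=u\}$ has variance at most $1/p$ for large $n$. By (F3) and rounding, it agrees with probability $1-o(1)$ with a Boolean function of one coordinate.

This coordinate is the same for all $u$. Otherwise two disjoint events would be asymptotically independent, each with probability tending to $1/p$. Combining this with the first coupling, we get
$$f_{v,j}(A)=A_{i(v,j)}+t_{v,j}\quad\text{with probability }1-o(1)$$
for some index $i(v,j)$ and some $t_{v,j}\in\mathbb Z_p$. For the $o(n)$ exceptional functions, define $i(v,j)$ and $t_{v,j}$ arbitrarily.

*Third coupling.* Put $N_i=\sum_{(v,j):\,i(v,j)=i}2^j$ and $\bar N=\sum_{j=1}^k2^j$. Take $A'_i=A_i+\operatorname{sign}(N_i-\bar N)$. Then (7) gives $\sum_i|N_i-\bar N|=o(n)$. So $N_i=\bar N$ for all but $o(n)$ indices, and any $o(n)$ indices are hit by only $o(n)$ pairs $(v,j)$.

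Since $2\cdot2^k>\bar N$, the map $i(\cdot,k)$ hits an index with $N_i=\bar N$ at most once. It therefore agrees with a permutation $\pi_k$ outside $o(n)$ points. Subtract its contribution and repeat for $j=k-1,\dots,1$. This gives all the permutations $\pi_j$.

*Fourth coupling.* Obtain $A'$ by applying the 3-cycle $0\mapsto2\mapsto5\mapsto0$ to every coordinate of $A$. Then
$$\mathbb E\,\phi(A_i+t,A'_i+t)=\frac{1\{t=0\}}p.$$
By (7), $t_{v,j}=0$ for all but $o(n)$ pairs $(v,j)$.

We have shown that $d(A,\bar A)+\sum_jd(f_j(\bar A),A\circ\pi_j)$ has expectation $o(n)$. It is therefore $o(n)$ on a set of density at least $1/2$. On this set the map $a\mapsto\bar a$ is at most $2^{o(n)}$-to-one. Its image is the required large subset of $\Omega$. ∎

## References

[1] I. Csiszár and J. Körner, "Graph decomposition: A new key to coding theorems," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[2] J. Hui, *Fundamental Issues of Multiple Accessing*, Ph.D. dissertation, MIT, 1983.

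[3] I. Csiszár and P. Narayan, "Channel capacity for a given decoding metric," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[4] A. Somekh-Baruch, "A general formula for the mismatch capacity," arXiv:1309.7964, 2013.

[5] J. Scarlett, A. Guillén i Fàbregas, A. Somekh-Baruch and A. Martinez, "Information-theoretic foundations of mismatched decoding," *Found. Trends Commun. Inf. Theory*, 2020, arXiv:2003.11694.

[6] A. Somekh-Baruch, "Converse theorems for the DMC with mismatched decoding," arXiv:1805.10695, 2018.

[7] F. Molina and A. Guillén i Fàbregas, "Mismatch capacity under stochastic decoding," arXiv:2604.17964, 2026.

[8] A. Lapidoth, "Mismatched decoding and the multiple-access channel," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[9] J. Scarlett, A. Martinez and A. Guillén i Fàbregas, "Multiuser random coding techniques for mismatched decoding," arXiv:1311.6635.

[10] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

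[11] E. Friedgut, G. Kalai and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.*, vol. 29, 2002.

[12] N. Alon, I. Dinur, E. Friedgut and B. Sudakov, "Graph products, Fourier analysis and spectral techniques," *Geom. Funct. Anal.*, vol. 14, 2004.

[13] M. Ghandehari and H. Hatami, "Fourier analysis and large independent sets in powers of complete graphs," arXiv:math/0612377.

[14] D. I. Cartwright and T. Steger, "A family of $\tilde A_n$-groups," *Israel J. Math.*, vol. 103, 1998.

[15] A. Lubotzky, B. Samuels and U. Vishne, "Explicit constructions of Ramanujan complexes," arXiv:math/0406217.

[16] R. Raz and P. McKenzie, "Separation of the monotone NC hierarchy," *Combinatorica*, vol. 19, 1999.

[17] H. Garland, "$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups," *Ann. of Math.*, vol. 97, 1973.

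[18] A. Żuk, "Property (T) and Kazhdan constants for discrete groups," *Geom. Funct. Anal.*, vol. 13, 2003.

[19] G. Kun, "On sofic approximations of property (T) groups," arXiv:1606.04471.

[20] P. Frankl and R. M. Wilson, "Intersection theorems with geometric consequences," *Combinatorica*, vol. 1, 1981.

[21] C. McDiarmid, "Clutter percolation and random graphs," *Math. Programming Stud.*, vol. 13, 1980.

[22] T. Kaufman, D. Kazhdan and A. Lubotzky, "Isoperimetric inequalities for Ramanujan complexes and topological expanders," *Geom. Funct. Anal.*, vol. 26, 2016.

[23] M. Kotani and T. Sunada, "Zeta functions of finite graphs," *J. Math. Sci. Univ. Tokyo*, vol. 7, 2000.
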